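\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Multicomponent Yajima-Oikawa System with Arbitrary Signs: Uniform Bounds, Unitary Energy Sharing and Soliton Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial value problem for the Yajima-Oikawa system with any number of short waves and nonlinearity coefficients of arbitrary signs. For mixed signs the energy is indefinite. Using nonlocal conserved quantities, we show that every finite-energy solution nevertheless stays bounded for all time. We give a necessary and sufficient condition for the bright $N$-soliton solution to be regular and localized, and show that its collision acts on all short-wave components through one unitary matrix. Head-on collisions, previously thought to be singular, are regular for mixed signs. Our main result is a soliton resolution theorem. Outside a central region of width of order $|t|^{1/3}$, every solution with exponentially localized initial data splits into bright solitons and bound states, up to a remainder that tends to zero uniformly. Their wave numbers are given exactly by the nonreal eigenvalues of the Lax operator. No smallness or genericity is assumed, so multiple eigenvalues, equal velocities and spectral singularities are allowed.
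\end{abstract}

\maketitle

\section{Introduction}

A short wave (SW) packet couples strongly to a long wave (LW) whose phase velocity equals the group velocity of the packet. This resonance appears in plasmas \cite{zakharov} and in water waves \cite{benney}, and Yajima and Oikawa (YO) solved its basic model by inverse scattering \cite{yo}. Kanna, Sakkaravarthi and Tamilselvan \cite{kst} derived the version with $M$ short waves, the $M$-YO system, in an optical setting. They showed that it passes the Painlev\'e test for all real nonlinearity coefficients, constructed bright $N$-soliton solutions, and found two types of energy-sharing collision. The second type amplifies a soliton in both SW components and needs coefficients of mixed signs.

Many further exact solutions have since been found, among them bright-dark solitons \cite{chen}, rational solutions \cite{rational} and nondegenerate solitons \cite{stalin}. Much less is known about general initial data. Borluk and Erbay \cite{borluk} studied the stability of a solitary wave with two SW components. For $M=1$, Wang, Yang and Zhu \cite{wyz} obtained long-time asymptotics by the steepest descent method of Deift and Zhou \cite{dz}. That method also gives resolution into solitons for the focusing nonlinear Schr\"odinger equation \cite{bjm} and the focusing Manakov system \cite{hls}, when the eigenvalues are simple and there are no spectral singularities. We know of no such theorem for the $M$-YO system with $M\ge2$. With mixed signs there is a prior difficulty: the energy is indefinite, so it does not rule out unlimited amplification.

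In this paper we show that, for every $M$ and all signs, the solitons of Ref.~\cite{kst} and their bound states describe the moving part of every solution with exponentially localized data. Instead of solving a Riemann-Hilbert problem, we take limits of translates of the solution and prove that they are reflectionless. The scheme of limits followed by rigidity goes back to Martel and Merle \cite{mm}, and reflectionless limits of spatial shifts are the subject of Remling's theorem \cite{remling}.

Section~\ref{model} fixes the setting, and Sec.~\ref{bounds} proves the uniform bounds. Regular soliton solutions are treated in Sec.~\ref{solitons} and their collisions in Sec.~\ref{collisions}. The resolution theorem is stated and proved in Sec.~\ref{resolution}, with two lemmas deferred to the appendices. We conclude in Sec.~\ref{conclusion}.

\section{The Model}\label{model}

We collect the short waves in a row vector $S=(S^{(1)},\dots,S^{(M)})$ and put $C=\mathrm{diag}(c_1,\dots,c_M)$, with real nonzero $c_\ell$. With the real long wave $L$, the $M$-YO system is
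\begin{equation}\label{yo}
iS_t+S_{xx}+LS=0,\qquad L_t=\rho_x,\qquad \rho=SCS^\dagger .
\end{equation}
A star denotes complex conjugation, a dagger the adjoint, and subscripts $R,I$ real and imaginary parts. We write $\|\cdot\|$ for the $L^2$ norm and its operator norm. The letter $B$ denotes constants independent of $x$ and $t$.

For $M=1$, system (\ref{yo}) is locally well posed in $H^{s+1}\times H^s$, $s\ge0$, for a time depending only on the norm of the data \cite{gtv}. The proof is a contraction based on bilinear estimates for the two nonlinear terms, and it applies componentwise for any $M$ and $C$. Unless stated otherwise, solutions are continuous in time with values in $H^2\times H^1$.

The usual energy is $\int(S_xCS_x^\dagger-L\rho)\,dx$. For mixed signs it gives no control of $\|S_x\|$.

\section{Conserved Quantities and Uniform Bounds}\label{bounds}

\head{Theorem 1.} {\it For any signs of the $c_\ell$, every solution of (\ref{yo}) is global and is bounded in $H^2\times H^1$ uniformly in $t$. Its $H^1\times L^2$ norm is bounded by a function of the initial value of that norm.}

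\medskip
By approximation, the second bound extends to all data in $H^1\times L^2$. The proof has three steps.

\medskip\noindent\emph{Nonlocal invariants}: Put $H=-\partial_x^2-L$ and define, on the domain $H^2$,
\begin{equation}\label{lax}
\cL u=Hu+\frac i2\,SC\int_{-\infty}^xS^\dagger u\,dy .
\end{equation}
This is the Lax operator of the vector constrained KP hierarchy \cite{ss}, with a definite choice of $\partial_x^{-1}$. Let $\cU(t)$ be the unitary propagator of $iu_t=Hu$. It preserves $H^2$, since $L$ is $C^1$ in time with values in $H^1$. Each $S^{(\ell)}$ solves this linear equation. Hence $\mu=\|S\|^2$ is constant, and $\|\cL-H\|\le\gamma\mu/2$ with $\gamma=\max|c_\ell|$.

If $u$ is an $H^2$ solution of the linear equation and $w=\int_{-\infty}^xS^\dagger u$, then $w_t=i(S^\dagger u_x-S_x^\dagger u)$. For two such solutions, integration by parts gives
\[
\frac d{dt}\langle\tilde u,\cL u\rangle
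=-\int L_t\tilde u^*u+\frac i2\int(\tilde w_x^\dagger Cw_t-\tilde w_t^\dagger Cw_x)
=\int(\rho_x-L_t)\tilde u^*u=0 .
\]
Therefore
\begin{equation}\label{iso}
\cL(t)=\cU(t)\cL(0)\cU(t)^\dagger ,
\end{equation}
and the quantities
\[
E_1=\sum_\ell\mathrm{Re}\,\langle S^{(\ell)},\cL S^{(\ell)}\rangle,\qquad
E_2=\sum_\ell\|\cL S^{(\ell)}\|^2
\]
are conserved. Invariants of this form are familiar from the Calogero-Moser derivative Schr\"odinger equation \cite{gl}. Their use here is that every component enters with weight $+1$ instead of $c_\ell$.

\medskip\noindent\emph{Local invariants}: Put $\rho_1=S_xCS_x^\dagger$, $j_0=\mathrm{Im}\,S_xCS^\dagger$ and $j_1=\mathrm{Im}\,S_{xx}CS_x^\dagger$. Equation (\ref{yo}) gives, in the sense of distributions,
\[
\rho_t=-2j_{0,x},\qquad j_{0,t}=\tfrac12\rho_{xxx}-2\rho_{1,x}+L_x\rho,\qquad
\frac d{dt}\int j_1=\int L_x(3\rho_1-\rho_{xx}).
\]
These identities show that
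\[
I_1=\int(L^2+2j_0),\qquad I_2=\int(L_x^2-2L^3+8j_1-12Lj_0+3\rho^2)
\]
are conserved.

\medskip\noindent\emph{Estimates}: From $I_1$ we get $\|L\|^2\le|I_1|+2\gamma\mu^{1/2}\|S_x\|$. Since $\|S\|_\infty^2\le\|S\|\|S_x\|$, conservation of $E_1$ gives
\[
\|S_x\|^2\le E_1+\tfrac12\gamma\mu^2+\mu^{3/4}\|S_x\|^{1/2}\bigl(|I_1|+2\gamma\mu^{1/2}\|S_x\|\bigr)^{1/2}.
\]
The right side grows only linearly in $\|S_x\|$, so $\|S_x\|$ and $\|L\|$ are bounded. Next,
$\|S_{xx}\|\le E_2^{1/2}+\|L\|\|S\|_\infty+\gamma\mu^{3/2}/2$.
Finally, $I_2$ gives $\|L_x\|^2\le B+B\|L_x\|^{1/2}$. The local solution can thus be continued indefinitely, and Theorem 1 follows.

\section{Bright soliton solutions}\label{solitons}

\subsection{Multisolitons in matrix form}

To include multiple eigenvalues we use the Gram solution in a known matrix form; see Refs.~\cite{dkmm,cdm}. Let $K$ be an $N\times N$ matrix whose eigenvalues, the \emph{wave numbers}, have positive real parts. Let $b$ be a cyclic row vector, meaning that $b,bK,\dots,bK^{N-1}$ are independent. Let the matrix $P>0$ and the $N\times M$ matrix $\Xi$ satisfy
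\begin{equation}\label{lyap}
\Xi C\Xi^\dagger=2i(PK^2-K^{\dagger2}P).
\end{equation}
With $f=be^{Kx+iK^2t}$, define
\begin{equation}\label{gram}
G=\int_{-\infty}^xf^\dagger f,\quad \Omega=P+G,\quad g=f\Omega^{-1},\quad
S=g\Xi,\quad L=2(\ln\det\Omega)_{xx}=2(gf^\dagger)_x .
\end{equation}

To verify (\ref{yo}), put $\Theta=f^\dagger f_x-f_x^\dagger f=GK^2-K^{\dagger2}G$, so that $\Omega_t=i\Theta$. Differentiating $g\Omega=f$ gives
\begin{equation}\label{gxx}
(g_{xx}+Lg)\Omega=f_{xx}-g\Theta=g(PK^2+K^{\dagger2}G)
\end{equation}
and $ig_t\Omega=-f_{xx}+g\Theta$. This proves the SW equation. Since $(\Omega^{-1})_x=-g^\dagger g$, we also have
\[
L_t=2i\,\partial_x^2\tr(\Omega^{-1}\Theta)=2i\,[g(PK^2-K^{\dagger2}P)g^\dagger]_x=\rho_x .
\]
The solution is smooth and decays exponentially in $x$. For $x\to+\infty$ this is seen by writing $\Omega=e^{K^\dagger x}(G|_{x=0}+e^{-K^\dagger x}Pe^{-Kx})e^{Kx}$. We call its value at $t=0$ a \emph{multisoliton profile}.

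\subsection{Regularity of the $N$-soliton solution}

Take $K=\mathrm{diag}(k_1,\dots,k_N)$ and $f=(e^{\eta_1},\dots,e^{\eta_N})$, with $\eta_j=k_jx+ik_j^2t$. Assume that the $k_j$ are distinct, that $k_{jR}>0$, and that $k_p\ne k_j^*$ for all $p,j$. Let $\alpha$ be an $N\times M$ matrix with nonzero rows $\alpha_j$. The solution of Ref.~\cite{kst} is
\begin{equation}\label{nsol}
S=f(I+\kappa G)^{-1}\alpha,\qquad L=2[\ln\det(I+\kappa G)]_{xx},\qquad
\kappa_{pj}=\frac{\alpha_pC\alpha_j^\dagger}{2i(k_p^2-k_j^{*2})}.
\end{equation}
For $N=2$, positivity of $\kappa$ is given there as a sufficient condition for regularity.

\head{Theorem 2.} {\it The solution (\ref{nsol}) is nonsingular with square-integrable $S$ if and only if $\kappa$ is positive definite.}

\medskip\noindent\emph{Proof}: If $\kappa>0$, then (\ref{nsol}) is (\ref{gram}) with $P=\kappa^{-1}$ and $\Xi=P\alpha$. For the converse, fix $t$. The positive matrix $G$ tends to $0$ as $x\to-\infty$, and $G^{-1}\to0$ as $x\to+\infty$. If $\kappa$ had a negative eigenvalue, $G^{-1}+\kappa$ would be singular somewhere and $L$ would have a pole. So $\kappa\ge0$, and differentiation shows that
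\[
\int_{-\infty}^xS^\dagger S=\alpha^\dagger(G^{-1}+\kappa)^{-1}\alpha .
\]
If $\kappa z=0$, the Cauchy-Schwarz inequality gives $|\alpha^\dagger z|^2\le\|S\|^2z^\dagger G^{-1}z\to0$, so $\alpha^\dagger z=0$. The relation $\alpha C\alpha^\dagger=2i(K^2\kappa-\kappa K^{\dagger2})$ then shows that $\ker\kappa$ is invariant under $K^{\dagger2}$. A nonzero kernel would therefore contain a coordinate vector, and some $\alpha_j$ would vanish. Hence $\kappa>0$. $\square$

\section{Soliton collisions}\label{collisions}

Let $\kappa>0$, and let the velocities $2k_{jI}$ be ordered as $k_{1I}>\dots>k_{NI}$. Write $\kappa=\Gamma_-\Gamma_-^\dagger=\Gamma_+\Gamma_+^\dagger$, where $\Gamma_-$ is lower triangular, $\Gamma_+$ is upper triangular, and both have positive diagonals. Collisions of Manakov solitons are usually described by composing pair collisions \cite{tsuchida}. Here the whole collision has a closed form.

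\head{Theorem 3.} {\it As $t\to\pm\infty$ with $x-2k_{jI}t$ bounded,
\begin{equation}\label{asym}
S=\frac{\zeta_jA_j^\pm}{1+|\zeta_j|^2/2k_{jR}}+o(1),\qquad
L=2\Bigl[\ln\Bigl(1+\frac{|\zeta_j|^2}{2k_{jR}}\Bigr)\Bigr]_{xx}+o(1),
\end{equation}
where $A_j^\pm$ are the rows of $A^\pm=\Gamma_\pm^{-1}\alpha$ and
\[
\zeta_j=(\Gamma_\pm)_{jj}\,\epsilon_j^\pm e^{\eta_j},\qquad
\epsilon_j^\pm=\prod_{\pm(p-j)>0}\frac{k_j-k_p}{k_j+k_p^*}.
\]
Thus $A^+=UA^-$ with the unitary matrix $U=\Gamma_+^{-1}\Gamma_-$. All incoming positions occur, together with all incoming amplitudes that satisfy
\begin{equation}\label{norm}
A_j^-CA_j^{-\dagger}=-8k_{jR}k_{jI}.
\end{equation}}

\noindent\emph{Proof}: Let $t\to-\infty$. Then $e^{\eta_p}\to0$ for $p>j$ and $e^{-\eta_p}\to0$ for $p<j$. After the growing exponentials are factored out of the rows and columns of $\Omega$, the remaining matrix stays positive definite in the limit. The limits may therefore be taken in any order.

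First set $e^{\eta_p}=0$ for $p>j$. This leaves the $j$-soliton solution built on the leading $j\times j$ block of $\kappa$. For it, $P_{jj}=(\Gamma_-)_{jj}^{-2}$, and the last row of $\Xi$ is $A_j^-/(\Gamma_-)_{jj}$. The $j\times j$ Cauchy matrix $\cC_{pq}=1/(k_p^*+k_q)$ satisfies
\[
(\cC^{-1})_{jj}=2k_{jR}/|\epsilon_j^-|^2,\qquad \sum_p(\cC^{-1})_{pj}=2k_{jR}/\epsilon_j^{-*}.
\]
In the remaining limit, $\det\Omega$ is thus proportional to $P_{jj}+|\epsilon_j^-e^{\eta_j}|^2/2k_{jR}$, apart from the factored exponentials. Only the last entry of $g$ survives, and it equals $\epsilon_j^-e^{\eta_j}$ divided by this expression. This gives (\ref{asym}). For $t\to+\infty$ the order of the indices is reversed. The two factorizations of $\kappa$ show that $U$ is unitary.

The matrix $T=\Gamma_-^{-1}K^2\Gamma_-$ is lower triangular with diagonal entries $k_j^2$, and
\begin{equation}\label{tri}
A^-CA^{-\dagger}=2i(T-T^\dagger).
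\end{equation}
Conversely, if (\ref{norm}) holds, then (\ref{tri}) defines such a $T$. It is diagonalized by a lower triangular $\Gamma_-$ with any prescribed positive diagonal, and this diagonal fixes the positions. The choice $\alpha=\Gamma_-A^-$ then gives $\kappa=\Gamma_-\Gamma_-^\dagger>0$. $\square$

\medskip
The scalar factor multiplying $A_j^\pm$ in (\ref{asym}) has unit $L^2$ norm. Hence $|A_j^{(\ell)\pm}|^2$ is the intensity integral of soliton $j$ in component $\ell$, and the collision acts on every component as the same lossless $N$-port beam splitter. For $N=2$, the last rows of $\Gamma_+U=\Gamma_-$ and $\Gamma_-T=K^2\Gamma_-$ give the mixing ratio
\[
|U_{21}|^2=\frac{|\tau|^2}{|\tau|^2+4|k_1^2-k_2^2|^2},\qquad \tau=A_2^-CA_1^{-\dagger}.
\]

\head{Case (i): Coefficients of one sign.} By (\ref{norm}), all solitons move in the same direction. The Cauchy-Schwarz inequality gives $|\tau|^2\le64k_{1R}k_{1I}k_{2R}k_{2I}$, which limits the mixing.

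\head{Case (ii): Mixed signs.} Take $C=\mathrm{diag}(1,-1)$, $k_1=2+i$, $k_2=1-i$, $A_1^-=4(\sinh s,\cosh s)$ and $A_2^-=(\sqrt8,0)$. This is a regular head-on collision, and its mixing ratio covers $[0,1)$ as $s$ varies. The conclusion of Ref.~\cite{kst} that only overtaking collisions occur is therefore valid only in case (i).

\section{Soliton resolution}\label{resolution}

\subsection{Statement of the result}

We now consider any solution whose initial data satisfy
\begin{equation}\label{decay}
|S(x,0)|+|L(x,0)|\le Be^{-2\delta|x|}\quad\text{for some }\delta>0 .
\end{equation}
By Lemma 1 below, $\cL$ has finitely many nonreal eigenvalues. We list them with algebraic multiplicity as $-k_1^2,\dots,-k_N^2$, where $k_{jR}>0$ and $k_{jI}\ne0$. The list may be empty.

\head{Theorem 4.} {\it Let $M$ and the signs of the $c_\ell$ be arbitrary. Assume (\ref{decay}), and let $X_0(t)/|t|^{1/3}\to\infty$ as $|t|\to\infty$.

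(a) Every sequence $t_n\to\pm\infty$ has a subsequence for which there are finitely many multisoliton profiles $(S_m,L_m)$ and centers $x_n^m$, receding from one another, such that
\begin{equation}\label{res}
\sup_{|x|\ge X_0(t_n)}\Bigl|(S,L)(x,t_n)-\sum_m(S_m,L_m)(x-x_n^m)\Bigr|\to0 .
\end{equation}
The wave numbers of the profiles, taken together, are exactly $k_1,\dots,k_N$. Those of one profile have a common imaginary part $k_I$, and $x_n^m=2k_It_n+O(|t_n|^{1/3})$.

(b) If the $k_{jI}$ are distinct, then as $t\to\pm\infty$, uniformly for $|x|\ge X_0(t)$,
\begin{align*}
S&=\sum_{j=1}^N\sqrt{k_{jR}/2}\;A_j(t)\sech[k_{jR}(x-x_j(t))]\,e^{ik_{jI}(x-x_j(t))}+o(1),\\
L&=\sum_{j=1}^N2k_{jR}^2\sech^2[k_{jR}(x-x_j(t))]+o(1).
\end{align*}
Here $x_j(t)=2k_{jI}t+O(|t|^{1/3})$, the row vectors $A_j(t)$ are bounded, and $A_jCA_j^\dagger\to-8k_{jR}k_{jI}$.}

\medskip
Some central region has to be excluded. Indeed, let $ACA^\dagger=0$, let $L(x)$ be any static profile, and let $iu_t=Hu$. Then $(uA,L)$ solves (\ref{yo}). For mixed signs one can take $A\ne0$, so the system contains the linear Schr\"odinger equation with an arbitrary potential.

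\subsection{Jost solutions and the Green kernel}

For the column vector $Y=(u,u_x,w)$, with $w\in\mathbb C^M$, consider
\begin{subequations}\label{pair}
\begin{align}
u_{xx}&=(k^2-L)u+\tfrac i2SCw,& w_x&=S^\dagger u,\label{px}\\
u_t&=ik^2u-\tfrac12SCw,& w_t&=i(S^\dagger u_x-S_x^\dagger u).\label{pt}
\end{align}
\end{subequations}
Together with $u_{xt}=ik^2u_x-\frac12(S_xCw+\rho u)$, Eq.~(\ref{pt}) is an ordinary differential equation for $Y$ at fixed $x$. The two systems are compatible by (\ref{yo}). If $Y$ and $\tilde Y$ are solutions for $k^2$ and $k^{*2}$, differentiation shows that
\[
[\tilde Y,Y]=\tilde u^*u_x-\tilde u_x^*u-\tfrac i2\tilde w^\dagger Cw\equiv\tilde Y^\dagger JY
\]
is independent of $x$ and $t$.

Write $\sigma=\mathrm{Re}\,k$. At $t=0$, let $\varphi(k)$ and $\psi(k)$ be the solutions of (\ref{px}) asymptotic to $e^{kx}(1,k,0)$ at $-\infty$ and $+\infty$, respectively. By (\ref{decay}), the usual Volterra iteration makes $\varphi$ holomorphic for $\sigma>-\delta$ and $\psi$ for $\sigma<\delta$. We extend both to all $t$ by (\ref{pt}).

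Put $F=\varphi$ for $\sigma>0$ and $F=\psi$ for $\sigma<0$. Suppressing $t$, define
\[
a(k)=\frac{[F(-k^*),F(k)]}{2k},\qquad
\cG(x,y,k)=\frac{F(x,k)F(y,-k^*)^\dagger}{a(k)} .
\]
In each half-plane $a$ continues meromorphically across the imaginary axis. By the Volterra equations, it tends to $1$ at infinity in the closed half-plane, so it has finitely many zeros there. Note that
\begin{equation}\label{sym}
\cG(x,y,k)^\dagger=\cG(y,x,-k^*),\qquad \tr J\cG(x,x,k)=2k .
\end{equation}
Finally, put $\cR(k)=(\cL+k^2)^{-1}$ and
\[
\Lambda=\int_{-\infty}^xL(y,0)\,dy+\int_0^t\rho(x,s)\,ds,\qquad
\theta(k)=kx+ik^2t-\frac{\Lambda}{2k}.
\]

\head{Lemma 1.} {\it The following hold uniformly in $x$ and $t$.

(i) $\Lambda_x=L$ and $|\Lambda|\le B(1+|t|)^{1/3}$.

(ii) For $k$ bounded away from $0$, the entries of $F$ satisfy $|e^{-\theta}(u,u_x/k,w)|\le Be^{B/|\sigma|}$. This vector tends to $(1,1,0)$ as $k\to\pm\infty$ along the real axis.

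(iii) Off $[0,\infty)$, the spectrum of $\cL$ consists of finitely many eigenvalues of finite multiplicity. For bounded $k$ and small $\sigma\ne0$, $\|\cR(k)\|\le B|\sigma|^{-\nu}$ for some $\nu$.

(iv) For $\sigma>0$ and $x<y$, the kernel of $\cR(k)$ is $\cG_{11}(x,y,k)/2k$. In the range of (iii), $|\cG(x,x,k)|\le B|\sigma|^{-\nu}$.

(v) Let $k_{0R}>0$, and let $u$ be a generalized eigenfunction of $\cL(0)$ for $-k_0^2$. Then $\cU(t)u$ is a combination, with constant coefficients, of $k$-derivatives of the first entry of $\varphi$ at $k_0$. The same holds for $\cL^\dagger$ and $-k_0^{*2}$, with $\psi$ at $-k_0^*$.}

\medskip
The proof, which rests on Theorem 1, is in Appendix~\ref{appA}. Since $\theta(-k^*)^*=-\theta(k)$, part (ii) gives
\begin{equation}\label{Gbound}
|\cG(x,y,k)|\le B|k|^2|a(k)|^{-1}e^{B/|\sigma|}\,e^{\sigma(x-y)+B|x-y|^{1/2}}
\end{equation}
for $k$ bounded away from $0$.

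\subsection{Limits of translates}

Call a sequence $(x_n,t_n)$ with $t_n\to\pm\infty$ \emph{convergent} if $x_n/t_n\to v\in[-\infty,\infty]$ and the translates
\[
(S,L)(x+x_n,t_n),\qquad \cG_n(x,y,k)=\cG(x+x_n,y+x_n,k)|_{t=t_n}
\]
converge locally uniformly, for $\sigma\ne0$ and $a(k)\ne0$. Denote the limits by $(S^\infty,L^\infty)\in H^2\times H^1$ and $\cG^\infty$. By Theorem 1, Eq.~(\ref{px}), the bound (\ref{Gbound}) and Montel's theorem, every sequence has a convergent subsequence. Call a sequence \emph{outer} if $|x_n|/|t_n|^{1/3}\to\infty$.

\head{Lemma 2.} {\it For a convergent outer sequence, $e^{-k(x-y)}\cG^\infty(x,y,k)$ is a single rational function of $k$ in both half-planes.}

\medskip\noindent\emph{Proof}: We use the following case of Levinson's log-log theorem \cite{levinson}. Functions that are holomorphic in a disc centered on the imaginary axis, and bounded there by $Be^{B/|\sigma|}$, are bounded on any smaller concentric disc by a constant depending only on $B$ and the radii.

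\emph{A basis of solutions.} For $z\in\mathbb C^M$, let $\chi_z(k)$ be given by $u=-\frac i2\cR(k)SCz$ and $w=z+\int_{-\infty}^xS^\dagger u$. By (\ref{iso}) it solves (\ref{pair}). By Lemma 1(iii) it is bounded by $B|\sigma|^{-\nu}|z|$ for all $x,t$. Evaluation at infinity gives
\[
[F(\pm k^*),\chi_z(k)]=0,\qquad [F(\pm k^*),F(\pm k)]=0,\qquad
[\chi_{z'}(k^*),\chi_z(k)]=-\tfrac i2z'^\dagger Cz .
\]
Let $Z(k)$ be any solution of (\ref{pair}) that is holomorphic near a nonzero point of the imaginary axis. These relations show that, for small $\sigma\ne0$,
\begin{equation}\label{expand}
Z=\gamma_1F(k)+\gamma_2F(-k)+\chi_z(k).
\end{equation}
The coefficients $\gamma_1,\gamma_2,z$ are independent of $x,t$ and bounded by a power of $1/|\sigma|$. Moreover, $\gamma_2=0$ if $[F(k^*),Z]=0$. Relative to $e^{\theta(k)}$, and up to a factor $Be^{B/|\sigma|}$, the last two terms of (\ref{expand}) are bounded by
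\begin{equation}\label{sizes}
e^{-2\sigma(x-\Lambda/2|k|^2)}\quad\text{and}\quad e^{-\sigma(x-2k_It-\Lambda/2|k|^2)} .
\end{equation}

\emph{Continuation across the axis.} Passing to a subsequence, we may assume that $x_n$ has a fixed sign. Suppose that $x_n>0$. Take a small disc about $i\xi$, where $\xi\ne0,v/2$. In this disc, for large $n$, the quantity $x_n-2k_It_n$ has a fixed sign and modulus at least $|t_n|/B$. Choose
\[
Z=\begin{cases}\psi(k),&x_n-2k_It_n>0,\\ \varphi(k)+r(k)\psi(-k),&x_n-2k_It_n<0,\end{cases}
\qquad r(k)=\frac{[\psi(k^*),\varphi(k)]}{2k}.
\]
This choice plays the part of the triangular factorizations in Ref.~\cite{dz}.

We have $[\varphi(-k^*),\varphi(k)]=[\psi(-k^*),\psi(k)]=2k$. Hence $\omega(k)=[Z(-k^*),Z(k)]/2k$ equals $1$ in the first case, and equals $1+|r|^2$ on the axis in the second. After shrinking the disc, $\omega$ has no zeros.

In the first case, $\gamma_2=0$ and $z=0$ for $\sigma<0$. In the second case, $z=0$ for $\sigma>0$, while $\gamma_2=0$ for $\sigma<0$ because $[\psi(k^*),Z]=0$. By Lemma 1(i), $\Lambda$ is negligible in (\ref{sizes}) along an outer sequence. Each of the last two terms of (\ref{expand}) that is present therefore has an exponent that is negative and tends to $-\infty$.

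It follows that the holomorphic matrices
\[
\tilde\cG_n=Z(x+x_n,k)Z(y+x_n,-k^*)^\dagger/\omega(k),\qquad t=t_n,
\]
are bounded by $Be^{B/|\sigma|}$ for fixed $x,y$. Also $\tilde\cG_n-\gamma_3(k)\cG_n\to0$ for $\sigma\ne0$, with a scalar $\gamma_3$ independent of $n,x,y$. Both matrices satisfy the trace identity in (\ref{sym}), so $\gamma_3=1$. By Levinson's theorem the $\tilde\cG_n$ form a normal family. Thus $\cG^\infty$ is holomorphic across the axis at $i\xi$. If $x_n<0$, interchange $\varphi$ and $\psi$ and reverse the two inequalities in the definition of $Z$.

\emph{The remaining points.} Let $k_0$ be $0$ or, for finite $v$, $iv/2$. This is an isolated singularity, near which $|\cG^\infty|\le B|\sigma|^{-\nu}$ by Lemma 1(iv) and (\ref{px}). Average the subharmonic function $\ln|\cG^\infty|$ over the circle with center $k$ and radius $|k-k_0|/2$. This gives $|\cG^\infty|\le B|k-k_0|^{-\nu}$, so $k_0$ is at most a pole. The zeros of $a$ are at most poles by (\ref{Gbound}). Finally, (\ref{Gbound}) and Levinson's theorem give $e^{-k(x-y)}\cG^\infty=O(k^2)$ at infinity. $\square$

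\medskip
The matrix $\cG^\infty$ has rank one, and its columns solve (\ref{px}) for $(S^\infty,L^\infty)$. Multiply its first column at $y=0$ by a rational function of $k$, chosen so that the value at $x=0$ is a polynomial vector without zeros. The resulting solution $Y(x,k)$ is entire in $k$ and never zero. By Lemma 2, $e^{-kx}Y$ is a polynomial in $k$. By Lemma 1(ii), we can normalize it so that
\begin{equation}\label{poly}
u=e^{kx}p(x,k),\qquad w=e^{kx}q(x,k),\qquad p\ \text{monic of degree }N',\qquad \deg q<N' .
\end{equation}
Equation (\ref{sym}) then forces
\[
\cG^\infty=Y(x,k)Y(y,-k^*)^\dagger/\Delta(k),\qquad \Delta(k)=[Y(-k^*),Y(k)]/2k .
\]

\head{Lemma 3.} {\it Let $(S,L)\in H^2\times H^1$. Suppose that (\ref{px}) has a solution of the form (\ref{poly}) that is nonzero for every $k$. Then $(S,L)$ is a multisoliton profile with an $N'\times N'$ matrix $K$, and is zero if $N'=0$. For $k_{0R}>0$,
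\begin{equation}\label{residue}
\Res_{k_0}\frac{u(x,k)u(y,-k^*)^*}{\Delta(k)}=g(x)P\Pi g(y)^\dagger ,
\end{equation}
where $\Pi$ is the spectral projection of $K$ at $k_0$.}

\medskip
This is proved in Appendix~\ref{appB}. Thus every outer limit is a multisoliton profile or zero. Since $\int g^\dagger g=P^{-1}$, Eq.~(\ref{residue}) also gives
\begin{equation}\label{mult}
\int\Res_{k_0}\cG_{11}^\infty(x,x,k)\,dx=\text{multiplicity of $k_0$ as a wave number of the limit}.
\end{equation}

\subsection{Proof of Theorem 4}

For $k_{0R}>0$, let $\cP(t)$ be the Riesz projection of $\cL(t)$ at $-k_0^2$. By (\ref{iso}), its kernel is a finite sum $\sum_iu_i(x,t)\tilde u_i(y,t)^*$. The factors are generalized eigenfunctions of $\cL$ and $\cL^\dagger$ transported by $\cU(t)$, so their norms are constant. By Lemma 1(iv),
\[
\cP(x,y)=\Res_{k_0}\cG_{11}(x,y,k)\qquad(x\le y).
\]
In particular $\int\cP(x,x)\,dx=\mathrm{rank}\,\cP$ and $\int|\cP(x,x)|\,dx\le B$.

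\medskip\noindent\emph{Location of the poles}: Consider any convergent sequence, and put $s_n=x_n-2k_{0I}t_n$. Suppose that $s_n/|t_n|^{1/3}\to-\infty$ along a subsequence. Apply Lemma 1(i), (ii) and (v), with Cauchy's estimate on a circle of radius $1/|t_n|$ about $k_0$. For some $l$, and locally uniformly in $x$,
\[
|u_i(x+x_n,t_n)|\le B|t_n|^le^{-k_{0R}|s_n|/2}\to0 .
\]
If $s_n/|t_n|^{1/3}\to+\infty$, the same bound holds for $\tilde u_i$. In both cases the limit of the kernel vanishes.

Consequently, $\Res_{k_0}\cG^\infty_{11}$ can be nonzero on $x\le y$ only if $-k_0^2$ is an eigenvalue of $\cL$ and
\begin{equation}\label{ray}
x_n=2k_{0I}t_n+O(|t_n|^{1/3}).
\end{equation}
For an outer sequence this excludes $k_{0I}=0$. By (\ref{mult}), the wave numbers of an outer limit therefore belong to the list $k_1,\dots,k_N$ and satisfy (\ref{ray}).

\medskip\noindent\emph{Decomposition}: Along a subsequence of the given $t_n$, choose convergent outer sequences $x_n^1,\dots,x_n^{m_0}$ that recede from one another and have $N'\ge1$. By (\ref{mult}), each contributes at least $1$ in the limit to $\int|\cP(x,x)|\,dx$, for one of the finitely many $k_j$. Hence $m_0$ is bounded, and we take it maximal. Every outer sequence that recedes from all the $x_n^m$ then has only limits with $N'=0$.

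Now take any $x_n$ with $|x_n|\ge X_0(t_n)$. Along a subsequence it either stays at bounded distance from one center or recedes from all of them. In both cases the error in (\ref{res}) at $x_n$ tends to zero. This proves (\ref{res}).

\medskip\noindent\emph{Counting}: Fix $k_0=k_j$ and put $\beta_n(x)=\int_{-\infty}^x\cP(y,y)\,dy$ at time $t_n$. Let $x_n$ be a convergent sequence receding from all the centers. Its limit residue at $k_0$ vanishes on $x\le y$. Otherwise (\ref{ray}) would make the sequence outer, and (\ref{residue}) would give $N'\ge1$.

Let $E$ be multiplication by the indicator function of $(-\infty,x_n)$. By (\ref{Gbound}) and dominated convergence, $E\cP(1-E)\to0$ in Hilbert-Schmidt norm. Hence
\[
(E\cP E)^2-E\cP E=-E\cP(1-E)\cP E\to0 .
\]
The eigenvalues of $E\cP E$ approach $\{0,1\}$, and its rank is bounded. Its trace $\beta_n(x_n)$ therefore approaches the set of integers.

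Surround the centers by disjoint windows whose widths tend to infinity sufficiently slowly. Outside the windows, the continuous function $\beta_n$ is uniformly close to the integers, so it changes by $o(1)$ on each complementary interval. Across each window it changes by the multiplicity (\ref{mult}), up to $o(1)$. Its total change is $\mathrm{rank}\,\cP$. The multiplicities of $k_j$ in the profiles thus add up to its algebraic multiplicity, which proves (a).

For (b), let $x_j(t)$ maximize $L(\cdot,t)$ on $|x-2k_{jI}t|\le\varepsilon|t|$, with $\varepsilon$ small, and put $A_j(t)=\sqrt{2/k_{jR}}\,S(x_j(t),t)$. Every profile in (a) is now a single soliton, and its LW component has a unique maximum. So every sequence $t_n\to\pm\infty$ has a subsequence along which all assertions of (b) hold. This proves (b). $\square$

\section{Conclusion}\label{conclusion}

For all signs of the nonlinearity coefficients, finite-energy solutions of the $M$-YO system remain bounded. The $N$-soliton solution is regular and localized exactly when $\kappa>0$, and one unitary matrix describes its energy sharing, including head-on collisions. For exponentially localized data of any size, the solution outside a central region resolves into bright solitons and bound states, counted by the nonreal eigenvalues of the Lax operator.

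The argument gives no decay rate for the remainder, and we do not claim that the exponent $1/3$ is optimal. In the presence of radiation we have not shown that the polarizations of the $A_j(t)$ converge. Such a result would extend the collision law of Theorem 3 to general data.

\appendix
\section{Proof of Lemma 1}\label{appA}

(i) The identity $\Lambda_x=L$ follows from (\ref{yo}). On an interval of length $l$, the mean of $|\Lambda|$ is at most $B+\gamma\mu|t|/l$, and the oscillation of $\Lambda$ is at most $\|L\|l^{1/2}$. Take $l=(1+|t|)^{2/3}$.

(ii) Let $\sigma>0$, and put $h_\pm=\frac12e^{-\theta}(u\pm u_x/k)$ and $\hat w=e^{-\theta}w$. Equation (\ref{px}) becomes
\begin{align*}
h_+'&=\frac{-Lh_-+\frac i2SC\hat w}{2k},\\
h_-'&=-2kh_-+\frac{L(h_++2h_-)-\frac i2SC\hat w}{2k},\\
\hat w'&=-k\hat w+\frac{L}{2k}\hat w+S^\dagger(h_++h_-).
\end{align*}
As $x\to-\infty$, $(h_+,h_-,\hat w)\to(1,0,0)$. This holds at $t=0$ by definition. It persists under (\ref{pt}), because $S$ and $S_x$ vanish at infinity, uniformly on bounded time intervals.

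Put $\cN_1=|h_-|^2+|\hat w|^2$, $\cN=|h_+|^2+\cN_1$ and $m=|S|+|L|$. Then
\[
\cN'\le-2\sigma\cN_1+Bm(\cN\cN_1)^{1/2}\le-\sigma\cN_1+Bm^2\cN/\sigma .
\]
By Theorem 1, $\|m\|$ and $\|m\|_\infty$ are bounded in time. Gronwall's inequality gives $\cN\le e^{B/\sigma}$. For large $\sigma$, the same differential inequality gives $\int\cN_1\le B/\sigma$, so the first equation yields $h_+\to1$. The other two equations yield $\cN_1^{1/2}\le B/\sigma$. For $\psi$, integrate from $+\infty$, where $\Lambda$ tends to the constant $\int L(y,0)\,dy$.

(iii) By (\ref{iso}) we may take $t=0$. Write $\cL=-\partial_x^2+DV_0D$ with $D=e^{-\delta|x|}$. The operator $V_0$ is bounded by (\ref{decay}). With $\cR_0=(-\partial_x^2+k^2)^{-1}$,
\[
\cR=\cR_0-\cR_0D(I+V_0D\cR_0D)^{-1}V_0D\cR_0 .
\]
The operator $D\cR_0D$ has kernel $e^{-\delta|x|-k|x-y|-\delta|y|}/2k$. It is Hilbert-Schmidt and meromorphic for $\sigma>-\delta$, with a single pole at $0$ whose residue has rank one. It tends to zero as $|k|\to\infty$ in $\sigma\ge0$. By the meromorphic Fredholm theorem, the inverse above is meromorphic with finite-rank principal parts, and it has finitely many poles in $\sigma\ge0$. Since $\|\cR_0\|\le\sigma^{-2}$ and $\cR$ is even in $k$, (iii) follows.

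(iv) For $\sigma>0$, any solution of (\ref{px}) with $u\in H^2(-\infty,x_0)$ and $w(-\infty)=0$ is a multiple of $\varphi$. To see this, it suffices to show that $u(x_0)=0$ implies $u=0$ when $x_0$ is very negative. Multiplying the equation by $u^*$ and integrating over $(-\infty,x_0)$ gives
\[
\sigma^2\|u\|^2\le\bigl|\|u_x\|^2+k^2\|u\|^2\bigr|\le\bigl(\|L\|_\infty+\tfrac12\gamma\|S\|^2\bigr)\|u\|^2 ,
\]
with all norms on that half-line. The last bracket tends to zero as $x_0\to-\infty$, which proves the claim.

Let $h$ be supported in $(x_1,\infty)$, and let $Y$ be formed from $u=\cR h$ and $w=\int_{-\infty}^xS^\dagger u$. Then $Y=c\varphi$ for $x<x_1$. If $\tilde u$ is the first entry of $\psi(-k^*)$, then $\partial_x[\psi(-k^*),Y]=-\tilde u^*h$. Integration gives $2kac=\int\tilde u^*h$, which is the kernel formula.

For the first entry $u_\varphi$ of $\varphi$, this formula implies
\[
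\|u_\varphi\|_{L^2(-\infty,x)}\|\tilde u\|_{L^2(x,\infty)}\le|2ka|\,\|\cR\| .
\]
For bounded $k$, Eq.~(\ref{px}) and the Sobolev inequality give $|\varphi(x)|\le B\|u_\varphi\|_{L^2(-\infty,x)}$, and similarly for $\psi$. The bound on $\cG$ follows.

(v) Let $(\cL+k_0^2)u_l=u_{l-1}$, with $u_{-1}=0$, be a Jordan chain, and put $w_l=\int_{-\infty}^xS^\dagger u_l$. The Taylor coefficients of $\varphi$ in the variable $-k^2$ satisfy the same equations and the same conditions at $-\infty$. By the uniqueness in (iv) and induction, the chain at $t=0$ consists of the first Taylor coefficients of $c(k)\varphi(k)$, for some holomorphic scalar $c$. The chain transported by $\cU(t)$ satisfies the Taylor expansion of (\ref{pt}), so this equality persists for all $t$. For $\cL^\dagger$, use $w_l=-\int_x^\infty S^\dagger u_l$.

\section{Proof of Lemma 3}\label{appB}

If $N'=0$, then $u=e^{kx}$ and $w=0$, so $S=L=0$. Let $N'\ge1$.

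\medskip\noindent\emph{An isometry}: For an independent parameter $k'$, Eq.~(\ref{px}) gives
\[
\partial_x[Y(-k'^*),Y(k)]=(k^2-k'^2)\,u(x,-k'^*)^*u(x,k).
\]
The bracket is $e^{(k-k')x}$ times a polynomial in $k,k'$. At $k'=-k$ it is independent of $x$, so the polynomial vanishes there. At $k'=k$ it equals $2k\Delta(k)$. Hence $\Delta$ is a polynomial, with leading term $(-k^2)^{N'}$, and
\[
p(x,-k'^*)^*p(x,k)=\Delta(k)+(\partial_x+k-k')\,p_1(x,k,k')
\]
for some polynomial $p_1$ in $k,k'$.

Let $W=p(x,\partial_x)$ and $h\in C_c^\infty$. Replace each monomial $k^jk'^l$ by $(\partial_x^jh)\,(-\partial_x)^lh^*$. The last term becomes a total derivative, and we obtain the first of the identities
\begin{equation}\label{isom}
\|Wh\|^2=\langle h,\Delta(\partial_x)h\rangle,\qquad S^\dagger Wh=\partial_x[q(x,\partial_x)h].
\end{equation}
The second follows from $w_x=S^\dagger u$.

Thus $\Delta(i\xi)\ge0$ for real $\xi$. Suppose that $\Delta(i\xi)=0$, so that the zero is at least double. Take $h=h_0(x/l)e^{i\xi x}$, where $h_0\in C_c^\infty$ equals $1$ on $[-1,1]$. Then $\|Wh\|^2=O(1/l)$. On $|x|<l$ we have $u(x,i\xi)=Wh$ and $w(x,i\xi)=\int_{-\infty}^xS^\dagger Wh$. Letting $l\to\infty$ gives $Y(\cdot,i\xi)=0$, which is excluded.

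Since $\Delta$ is positive on the imaginary axis, we can write
\[
\Delta(k)=d(k)\,d(-k^*)^*,\qquad d(k)=\det(k+K^\dagger),
\]
where the $N'\times N'$ matrix $K$ has its spectrum in $\sigma>0$ and has a cyclic row vector $b$. Put $f=be^{Kx}$ and $\Phi_h=\int_{-\infty}^xf^\dagger h$. By cyclicity, the entries of $d(k)(k+K^\dagger)^{-1}f^\dagger$ form a basis of the polynomials of degree less than $N'$. So there are a unique row vector $g(x)$ and matrix $Q(x)$ such that
\begin{equation}\label{partial}
u=d(k)e^{kx}\bigl[1-g(k+K^\dagger)^{-1}f^\dagger\bigr],\qquad
w=d(k)e^{kx}Q(k+K^\dagger)^{-1}f^\dagger .
\end{equation}

Define $Vh=h-g\Phi_h$. Then $Vd(\partial_x)=W$, and $d(\partial_x)C_c^\infty$ is dense in $L^2$. By (\ref{isom}), $V$ is an isometry of $L^2$, and $\int S^\dagger Vh=0$ for all $h\in L^2$. For $h\in C_c^\infty$ the vector $\Phi_h(+\infty)$ is arbitrary, so $X(x)=\int_x^\infty g^\dagger g$ is finite. Integration by parts gives
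\[
0=\|Vh\|^2-\|h\|^2=-2\,\mathrm{Re}\int h^*(g-fX)\Phi_h .
\]
By polarization, $(g-fX)(x)f(y)^\dagger=0$ for $y<x$. Hence $g=fX$.

\medskip\noindent\emph{The Gram form}: Substituting (\ref{partial}) in (\ref{px}) and comparing coefficients gives
\begin{equation}\label{coef}
S=fQ^\dagger,\quad Q_x=-S^\dagger g,\quad L=2(gf^\dagger)_x,\quad
g_{xx}+Lg+\tfrac i2SCQ=gK^{\dagger2}.
\end{equation}
Thus $S^\dagger Vh=(Q\Phi_h)_x$. Its integral vanishes, so $Q(+\infty)=0$ and $Q=\int_x^\infty S^\dagger g$.

Since $X_x=-g^\dagger fX$, the kernel of $X(x)$ is the fixed space $\{z:gz\equiv0\}$. This space is annihilated by $Q$, so by (\ref{coef}) it is invariant under $K^{\dagger2}$. It is then invariant under $K^\dagger$, which is a polynomial in $K^{\dagger2}$ because its spectrum lies in $\sigma>0$. If the space were nonzero, it would contain an eigenvector of $K^\dagger$, with eigenvalue $k_0^*$, say. By cyclicity, this eigenvector spans the range of the polynomial matrix $d(k)(k+K^\dagger)^{-1}$ at $k=-k_0^*$. Equation (\ref{partial}) would then give $Y(\cdot,-k_0^*)=0$. Hence $X$ is invertible.

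The matrix $\Omega=X^{-1}$ satisfies $\Omega_x=f^\dagger f$, so $\Omega=P+G$ with a constant $P\ge0$. By (\ref{coef}), $\Xi=\Omega Q^\dagger$ is constant and $S=g\Xi$. Multiply the last equation of (\ref{coef}) by $\Omega$ and use (\ref{gxx}), whose derivation needs only $\Omega>0$. As the entries of $g$ are independent, this gives (\ref{lyap}).

It remains to show that $P>0$. We have $\Xi^\dagger X\Xi=\int_x^\infty S^\dagger S$. If $Pz=0$, then $|\Xi^\dagger z|^2\le\|S\|^2z^\dagger Gz\to0$ as $x\to-\infty$, so $\Xi^\dagger z=0$. By (\ref{lyap}), $\ker P$ is invariant under $K^2$, and hence under $K$. If it is nonzero, take an eigenvector $z$ in it, with eigenvalue $k_0$. Then $fz=(bz)e^{k_0x}$ with $bz\ne0$. By (\ref{partial}), $u(\cdot,k_0)$ and $w(\cdot,k_0)$ are proportional to
\[
fz-gGz=gPz=0,\qquad QGz=\Xi^\dagger z=0 ,
\]
which is excluded. So $(S,L)$ is a multisoliton profile.

\medskip\noindent\emph{The residue}: For $\sigma>0$, Eq.~(\ref{partial}) gives
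\[
\frac{u(x,k)u(y,-k^*)^*}{\Delta(k)}=(Ve^{k\,\cdot})(x)\,e^{-ky}\bigl[1+f(y)(k-K)^{-1}g(y)^\dagger\bigr].
\]
Its residue at $k_0$ is $(Vf)(x)\,\Pi\,g(y)^\dagger$. Since $Vf=f-gG=gP$, this is (\ref{residue}).

\end{document}
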